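\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Prime solutions to equations of differing degrees]{A short proof of the asymptotic formula for prime solutions to polynomial equations of differing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yamagishi obtained an asymptotic formula for the number of prime solutions to a system of polynomial equations of arbitrary degrees, assuming that the Birch rank is large in each degree. We give a short proof of this theorem, with an explicit condition on the ranks.
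\end{abstract}

\maketitle

Overview. Consider a system of integer polynomials of degrees at most $d$, linear polynomials included, whose subsystem of each degree has large Birch rank. We prove that the associated exponential sum over primes satisfies a pointwise bound which saves a large power of the major arc parameter. This one bound disposes of the minor arcs, and it also gives the convergence of the singular series and the singular integral. The theorem of S. Yamagishi \cite{Y1}, and with it that of B. Cook and \'{A}. Magyar \cite{CM}, then follows. We do not partition the variables, regularize the system, or use any mean value estimate. Apart from elementary dimension theory, the only result we quote in proving the asymptotic formula is the Siegel--Walfisz theorem.

\section{Introduction}
For $1 \leq \ell \leq d$, let $\mathbf{f}_{\ell} = (f_{\ell,1}, \ldots, f_{\ell, r_{\ell}})$ consist of $r_{\ell} \geq 0$ polynomials of degree $\ell$ in $\mathbb{Z}[x_1, \ldots, x_n]$, and let $\mathbf{F}_{\ell}$ consist of their homogeneous parts of degree $\ell$. We write $\mathbf{f} = (\mathbf{f}_d, \ldots, \mathbf{f}_1)$, $\mathbf{F} = (\mathbf{F}_d, \ldots, \mathbf{F}_1)$, and
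$$
R = \sum_{\ell=1}^d r_{\ell} \geq 1, \qquad D = \sum_{\ell=1}^d \ell r_{\ell}.
$$
Our subject is the weighted count of prime power solutions
$$
\mathcal{M}_{\mathbf{f}}(X) = \sum_{\substack{\mathbf{x} \in [1,X]^n \\ \mathbf{f}(\mathbf{x}) = \mathbf{0}}} \Lambda(\mathbf{x}), \qquad \Lambda(\mathbf{x}) = \Lambda(x_1) \cdots \Lambda(x_n),
$$
where $\Lambda$ is the von Mangoldt function.

The classical results on such counts, due to I. M. Vinogradov \cite{V} and L. K. Hua \cite{H}, concern diagonal equations. For general equations one needs a measure of non-degeneracy. Let $\mathbf{G} = (G_1, \ldots, G_r)$ be rational forms of degree $\ell$. If $\ell \geq 2$, the \emph{Birch rank} $\mathcal{B}_{\ell}(\mathbf{G})$ is the codimension of the set $V^*_{\mathbf{G}} \subseteq \mathbb{C}^n$ on which the Jacobian matrix of $\mathbf{G}$ has rank less than $r$. If $\ell = 1$, it is the least number of variables occurring in $\blambda \cdot \mathbf{G}$, as $\blambda$ runs over $\mathbb{Q}^r \backslash \{\mathbf{0}\}$. The empty system has infinite rank.

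B. Cook and \'{A}. Magyar \cite{CM} found the asymptotic behaviour of $\mathcal{M}_{\mathbf{f}}(X)$ for systems of a single degree and large rank. S. Yamagishi removed the restriction on the degrees.

\begin{thm}\cite{Y1}
\label{Y theorem}
If every $\mathcal{B}_{\ell}(\mathbf{F}_{\ell})$ is large enough in terms of $d$ and $r_1, \ldots, r_d$, then
\begin{equation}
\label{asymptotic}
\mathcal{M}_{\mathbf{f}}(X) = \mathcal{C}(\mathbf{f}) X^{n-D} + O\left( \frac{X^{n-D}}{(\log X)^c} \right)
\end{equation}
for some $c > 0$ and some constant $\mathcal{C}(\mathbf{f})$ depending only on $\mathbf{f}$.
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{Y theorem}, in the following explicit form.

\begin{thm}
\label{main thm}
Suppose that
\begin{equation}
\label{rank}
\mathcal{B}_{\ell}(\mathbf{F}_{\ell}) \geq (175 d^2 R)^{d+1} \quad (1 \leq \ell \leq d).
\end{equation}
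Then (\ref{asymptotic}) holds for every $c>0$, and $\mathcal{C}(\mathbf{f})$ is the product of the singular series and the singular integral in (\ref{def C}).
\end{thm}

In Section \ref{sec concln} we also recover the two supplements given in \cite{Y1}: the constant is positive under the usual local conditions, and prime powers may be replaced by primes.

The proof in \cite{Y1} puts the system in a normal form, splits the variables into blocks, regularizes two auxiliary systems, and appeals to the theorems of W. M. Schmidt \cite{S} and Hua \cite{H}. A different method, based on mean value estimates and free of regularization, was found by J. Liu and L. Zhao \cite{LZ} for equal degrees; see \cite{DY} for a recent refinement. J. Liu and S. Xie \cite{LX1, LX2} combined it with the work of T. D. Browning and D. R. Heath-Brown \cite{BHB} to treat non-singular systems of non-linear forms of differing degrees in $n \geq d^2 4^{d+2} R^5$ variables. For those systems their condition is much better than (\ref{rank}). Their major arcs, however, have denominators up to a power of $X$, which puts them beyond the reach of the Siegel--Walfisz theorem and calls for bounds on multiple Gauss sums.

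The work closest to ours in method is Yamagishi's treatment of a single form $F$ in \cite{Y3}. There, in one case of a dichotomy on the structure of $F$, Vaughan's identity is applied in many variables at once and leads to a bihomogeneous form of the shape $F(s_1t_1, \ldots, s_nt_n)$. We borrow this idea. The fact that this form inherits large rank from $F$ is due to Yamagishi \cite{Y2}, with an extension to systems in \cite{LX2}, and our Lemma \ref{lem codim} is a variant of it. Weyl differencing for bihomogeneous forms was developed by D. Schindler \cite{Sc}.

Three points make our argument short.

(1) We shift the smooth variable of each Type I sum by a multiple of a product $st$. The shift is an old device of Vinogradov (see \cite[Section 8.5]{IK}). Its role here is to give Type I and Type II sums the same shape, so that we never need to know which variables are of which type, or how the rank is shared between them.

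(2) We difference along short progressions, at a single well-chosen scale. This replaces the geometry of numbers. It also lets us absorb the polynomials of higher degree into the weights as we descend through the degrees, in the order familiar from \cite{S} and \cite{BHB}.

(3) The resulting bound holds down to arcs of logarithmic size. Thus the estimates for the complete sums and the oscillatory integral can be read off from it, much as B. J. Birch \cite{B} did for integer points.

The paper is arranged as follows. Section \ref{sec diff} contains a Weyl inequality with bilinear weights, and Section \ref{sec decomp} the decomposition of $\Lambda$. We set up the circle method in Section \ref{sec set up}, treat the minor and major arcs in Sections \ref{sec minor} and \ref{sec major}, and conclude in Section \ref{sec concln}.

We write $e(x) = e^{2\pi i x}$ and $L = \log X$, where $X$ is a large real number. For a real vector $\mathbf{x}$, we let $|\mathbf{x}|$ be its maximum norm and $\|\mathbf{x}\|$ its distance in this norm to the nearest integer vector. The coordinatewise product of two vectors is $\mathbf{s} \circ \mathbf{t}$. A power of $2$ means one of $1, 2, 4, \ldots$, and $\E$ denotes expectation. From Section \ref{sec set up} onwards, implicit constants may depend on $d$, $\mathbf{f}$, and the fixed exponents $c$, $C$, $C'$.

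\section{Differencing lemmas}
\label{sec diff}
We use two facts about the dimensions of complex algebraic sets. First, call a set a \emph{cone} if it is defined by the vanishing of forms of positive degree. Imposing one more equation of this kind lowers the dimension of a cone by at most $1$. Secondly, if every fibre of a morphism $Y \to Y'$ has dimension at most $h$, then $\dim Y \leq \dim Y' + h$. We also need the following well-known bound.

\begin{lem}
\label{lem grid}
Let $Z \subseteq \mathbb{C}^k$ be an algebraic set of dimension $h$, and let $Q \geq 1$. If each of the sets $E_1, \ldots, E_k \subseteq \mathbb{C}$ has at most $Q$ elements, then $Z$ contains $O_Z(Q^h)$ points of $E_1 \times \cdots \times E_k$.
\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear. We may assume that $Z$ is irreducible and that $z_1, \ldots, z_h$ form a transcendence basis of its function field. Each other coordinate satisfies on $Z$ a non-zero polynomial equation with coefficients in $\mathbb{C}[z_1, \ldots, z_h]$. Let $g$ be the product of the leading coefficients. Each choice of $z_1, \ldots, z_h$ with $g \neq 0$ gives $O_Z(1)$ points of $Z$, and $Z \cap \{g = 0\}$ has dimension less than $h$.
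\end{proof}

For the rest of this section, $\mathbf{G} = (G_1, \ldots, G_r)$ is a system of $r \geq 1$ forms of degree $\ell \geq 1$ in $\mathbb{Z}[x_1, \ldots, x_n]$. Expand
$$
\mathbf{G}\big( (\mathbf{z}_1 + \cdots + \mathbf{z}_{\ell}) \circ (\mathbf{z}_{\ell+1} + \cdots + \mathbf{z}_{2\ell}) \big)
$$
and keep only the monomials which involve all $2\ell$ vectors. The result is linear in each vector. We may therefore write it as $\Psi(\mathbf{z}) \mathbf{z}_{2\ell}$, where $\mathbf{z} = (\mathbf{z}_1, \ldots, \mathbf{z}_{2\ell-1})$ and $\Psi(\mathbf{z})$ is an $r \times n$ matrix of multilinear forms with integer coefficients. Let $\Psi_i(\mathbf{z})$ be its $i$-th column.

\begin{lem}
\label{lem codim}
Let $K \in \mathbb{N}$ and suppose $\mathcal{B}_{\ell}(\mathbf{G}) \geq 3K + r$. Let $Z$ be the set of $\mathbf{z} \in \mathbb{C}^{(2\ell-1)n}$ for which the deletion of some $K$ columns from $\Psi(\mathbf{z})$ leaves a matrix of rank less than $r$. Then $Z$ is a cone of codimension at least $K$.
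\end{lem}

\begin{proof}
The set $Z$ is a finite union of sets defined by the vanishing of minors, so it is a cone. The diagonal $\mathbf{z}_1 = \cdots = \mathbf{z}_{2\ell-1}$ is cut out by $(2\ell-2)n$ linear forms. Hence, as in \cite{B}, it suffices to show that
$$
Y = \{ \mathbf{y} \in \mathbb{C}^n : (\mathbf{y}, \ldots, \mathbf{y}) \in Z \}
$$
has dimension at most $n-K$. We have
$$
\Psi_i(\mathbf{y}, \ldots, \mathbf{y}) = \ell! \, (\ell-1)! \, y_i \, (\partial_i \mathbf{G})(\mathbf{y} \circ \mathbf{y}),
$$
because both sides are linear in $\mathbf{G}$, and for a monomial $G = x_{i_1} \cdots x_{i_{\ell}}$ both equal $\ell! \, G(\mathbf{y}) \cdot (\ell-1)! \, (\partial_i G)(\mathbf{y})$.

The points with at least $K$ zero coordinates form a set of dimension $n-K$. Any other $\mathbf{y} \in Y$ satisfies
\begin{equation}
\label{almost singular}
\blambda \cdot (\partial_i \mathbf{G})(\mathbf{y} \circ \mathbf{y}) = 0 \quad (i \notin I)
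\end{equation}
for some $\blambda \in \mathbb{C}^r \backslash \{\mathbf{0}\}$ and some set $I$ of at most $2K$ indices. If $\ell = 1$ this is impossible, since $\mathcal{B}_1(\mathbf{G}) > 2K$ means that the coefficient matrix of $\mathbf{G}$ keeps rank $r$ when any $2K$ columns are deleted.

Let $\ell \geq 2$. For fixed $I$ and $\blambda$, the equations (\ref{almost singular}) define a cone. Adding the equations with $i \in I$ forces $\mathbf{y} \circ \mathbf{y} \in V^*_{\mathbf{G}}$, and the map $\mathbf{y} \mapsto \mathbf{y} \circ \mathbf{y}$ has finite fibres. So this cone has dimension at most $n - \mathcal{B}_{\ell}(\mathbf{G}) + 2K \leq n - K - r$. Letting $\blambda$ vary over $\mathbb{P}^{r-1}$ raises the dimension by at most $r-1$, and there are only finitely many $I$.
\end{proof}

Given an integer $Q \geq 2$, we put
\begin{equation}
\label{def HN}
H = Q^{8 \ell r}, \qquad N = H^3.
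\end{equation}
Let $\mathbf{y}_1, \ldots, \mathbf{y}_{2\ell}$ be independent random vectors, the last uniform on $\{1, \ldots, N\}^n$ and the others uniform on $\{1, \ldots, Q\}^n$. We set
\begin{equation}
\label{def st}
\mathbf{s} = \mathbf{y}_1 + \cdots + \mathbf{y}_{\ell}, \qquad \mathbf{t} = \mathbf{y}_{\ell+1} + \cdots + \mathbf{y}_{2\ell}.
\end{equation}
The pairs $(s_i, t_i)$ are independent and identically distributed, with $1 \leq s_i \leq \ell Q$ and $1 \leq t_i \leq \ell N$. Let us call $\btheta \in \mathbb{R}^r$ \emph{approximable} if $\| n_0 \btheta \| \leq H^{-2}$ for some integer $1 \leq n_0 \leq H$.

\begin{lem}
\label{lem Weyl}
Let $A \in \mathbb{N}$, suppose $\mathcal{B}_{\ell}(\mathbf{G}) \geq 3 \cdot 5^{\ell} A + r$, and let $Q$ be sufficiently large in terms of $\mathbf{G}$. Let $\mathbf{u} \in \mathbb{Z}^n$ have $|\mathbf{u}| \leq Q^6$ and at most $A$ zero coordinates. Suppose $\btheta$ is not approximable, and let $\Theta$ be a real polynomial of the shape
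$$
\Theta(\mathbf{s}, \mathbf{t}) = \btheta \cdot \mathbf{G}(\mathbf{u} \circ \mathbf{s} \circ \mathbf{t}) + (\text{terms of total degree less than } 2\ell).
$$
Then for any functions $\rho_1, \rho_2 : \mathbb{Z}^n \to \mathbb{C}$ bounded by $1$ we have
$$
\E \, \rho_1(\mathbf{s}) \rho_2(\mathbf{t}) e(\Theta(\mathbf{s}, \mathbf{t})) \ll_{\mathbf{G}, A} Q^{-A}.
$$
\end{lem}

\begin{proof}
Let $\mathbf{y}'_j$ be independent copies of the $\mathbf{y}_j$. Suppose $\Phi$ is a real multilinear form in $\mathbf{y}_1, \ldots, \mathbf{y}_k$, and that each $g_j$ is a function of these vectors which is bounded by $1$ and does not depend on $\mathbf{y}_j$. Then we have the standard inequality
\begin{equation}
\label{box}
\big| \E \, g_1 \cdots g_k \, e(\Phi(\mathbf{y}_1, \ldots, \mathbf{y}_k)) \big|^{2^k} \leq \E \, e(\Phi(\mathbf{y}_1 - \mathbf{y}'_1, \ldots, \mathbf{y}_k - \mathbf{y}'_k)).
\end{equation}
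Indeed, the Cauchy--Schwarz inequality, with the average over $\mathbf{y}_1$ innermost, removes $g_1$ and replaces $\mathbf{y}_1$ by $\mathbf{y}_1 - \mathbf{y}'_1$ in $\Phi$. Each other $g_j$ becomes a function which is still bounded by $1$ and free of $\mathbf{y}_j$, so we can repeat this for $\mathbf{y}_2, \ldots, \mathbf{y}_k$.

We substitute (\ref{def st}) into $\Theta$ and apply (\ref{box}) with $k = 2\ell$. The weights $\rho_1$ and $\rho_2$, and all the monomials which omit one of the $\mathbf{y}_j$, go into the functions $g_j$. Let $\mathbf{z}_j = \mathbf{u} \circ (\mathbf{y}_j - \mathbf{y}'_j)$ for $j \leq \ell$, and $\mathbf{z}_j = \mathbf{y}_j - \mathbf{y}'_j$ for $j > \ell$. We obtain
\begin{equation}
\label{after CS}
\begin{split}
\big| \E \, \rho_1(\mathbf{s}) \rho_2(\mathbf{t}) e(\Theta(\mathbf{s}, \mathbf{t})) \big|^{4^{\ell}}
&\leq \E \, e(\btheta \cdot \Psi(\mathbf{z}) \mathbf{z}_{2\ell}) \\
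&= \E \prod_{i=1}^n \Big| \frac{1}{N} \sum_{y=1}^N e( y \, \btheta \cdot \Psi_i(\mathbf{z})) \Big|^2.
\end{split}
\end{equation}

Let $Z$ be as in Lemma \ref{lem codim} with $K = 5^{\ell} A$. The $(2\ell-1)n$ coordinates of $\mathbf{z}$ are independent, and each takes at most $2Q$ values. With at most $\ell A$ exceptions, they take no value with probability greater than $1/Q$. By Lemmas \ref{lem grid} and \ref{lem codim}, the probability that $\mathbf{z} \in Z$ is therefore $O(Q^{\ell A - K})$.

If $\mathbf{z} \notin Z$, we claim that $\| \btheta \cdot \Psi_i(\mathbf{z}) \| > Q/N$ for more than $K$ indices $i$. Otherwise some $r$ of the remaining columns form a non-singular matrix $M$ with $\| \btheta M \| \leq Q/N$, where $\btheta$ is viewed as a row. The entries of $M$ are integers of size $O(Q^{7\ell} Q^{\ell-1}) = O(Q^{8\ell-1})$. On multiplying by the adjugate of $M$, we see that $n_0 = |\det M|$ satisfies
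$$
n_0 \ll Q^{(8\ell-1)r} \leq \frac{H}{Q}, \qquad \| n_0 \btheta \| \ll Q^{(8\ell-1)(r-1)} \frac{Q}{N} \leq \frac{H^{-2}}{Q}.
$$
Since $Q$ is large, $\btheta$ is then approximable. This contradiction proves the claim.

It follows that the product in (\ref{after CS}) is at most $Q^{-K}$ when $\mathbf{z} \notin Z$. Thus (\ref{after CS}) is $O(Q^{\ell A - K})$, and it remains to note that $K - \ell A \geq 4^{\ell} A$.
\end{proof}

\section{Decomposition of the von Mangoldt function}
\label{sec decomp}
In this section we express a sum over prime powers through averages over the values of bilinear polynomials. Implicit constants depend only on $\ell$. Let $Q \geq 2\ell$, $N$ and $m$ be powers of $2$, and let $q \in \mathbb{N}$, with
\begin{equation}
\label{ranges}
q \leq Q, \qquad Q^{10} N^2 \leq X, \qquad m \leq \frac{X}{Q^{10} N}.
\end{equation}
Let $s$ and $t$ be random integers with $1 \leq s \leq \ell Q$ and $1 \leq t \leq \ell N$. We say that
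$$
\xi(s,t) = b_0 + b_1 s + b_2 t + q^2 m u \, st
$$
is \emph{admissible} if $b_0, b_1, b_2, u$ are integers, $q$ divides $b_1$ and $b_2$, and
\begin{equation}
\label{admissible}
b_0 \ll X, \qquad b_1 Q \ll X/Q, \qquad b_2 N \ll X/Q, \qquad 0 \leq u \leq Q^6.
\end{equation}
By (\ref{ranges}) the last coefficient then satisfies
\begin{equation}
\label{last coeff}
q^2 m u \cdot QN \leq X/Q.
\end{equation}
We say that $\xi$ is \emph{degenerate} if $u = 0$.

\begin{lem}
\label{lem decomp}
There is a finite family of admissible polynomials $\xi_{\omega}$, real numbers $c_{\omega}$, and functions $\rho_{1,\omega}, \rho_{2,\omega}$ bounded by $1$, such that
\begin{equation}
\label{decomp}
\sum_{1 \leq x \leq X} \Lambda(x) g(x) = \sum_{\omega} c_{\omega} \, \E \, \rho_{1,\omega}(s) \rho_{2,\omega}(t) g(\xi_{\omega}(s,t))
\end{equation}
for every $g : \mathbb{Z} \to \mathbb{C}$, and
\begin{equation}
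\label{mass}
\sum_{\omega} |c_{\omega}| \ll X L^3, \qquad \sum_{\xi_{\omega} \text{ degenerate}} |c_{\omega}| \ll \frac{X L^3}{Q}.
\end{equation}
\end{lem}

\begin{proof}
Consider an expression $\sum_x \varepsilon(x) g(x)$, where $\varepsilon$ is independent of $g$ and supported on integers $x \ll X$, and call $\sum_x |\varepsilon(x)|$ its \emph{mass}. Such an expression has the shape (\ref{decomp}) with constant polynomials $\xi_{\omega}$. Hence we are free to set aside expressions of total mass $O(XL^3/Q)$.

Let $U = Q^3$, let $\mu$ be the M\"{o}bius function, and let the subscripts $\leq U$ and $> U$ denote truncation. From $\Lambda_{>U} = \mu * 1 * \Lambda_{>U}$ and $1 * \Lambda = \log$ we have Vaughan's identity \cite{Va},
$$
\Lambda = \Lambda_{\leq U} + (\mu_{\leq U} * \log - \mu_{\leq U} * \Lambda_{\leq U} * 1) + \mu_{>U} * (\Lambda_{>U} * 1).
$$
The first term has mass at most $UL$, and we set it aside.

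\emph{The Type I sum.} The second term contributes $\sum_{u \leq Q^6} \sum_{v} w_u(v) g(uv)$, where
$$
w_u(v) = \mu_{\leq U}(u) \log v - (\mu_{\leq U} * \Lambda_{\leq U})(u) \quad (1 \leq v \leq X/u),
$$
and $w_u(v) = 0$ for all other $v \in \mathbb{Z}$. Since $w_u$ is monotone and $O(L)$ on $[1, X/u]$, we have $\sum_v |w_u(v) - w_u(v-h)| \ll Lh$ for $h \in \mathbb{N}$. We take $h = q^2 m st$, which is $O(X/Q^7)$, and average over $s$ and $t$. Up to an expression of mass $O(XL/Q)$, the sum becomes
$$
\sum_{1 \leq u \leq Q^6} \sum_v w_u(v) \, \E \, g(uv + q^2 m u \, st).
$$
These polynomials are admissible and non-degenerate, and $\sum_{u,v} |w_u(v)| \ll XL^2$.

\emph{The Type II sum.} After a dyadic subdivision, the third term contributes $O(L^2)$ sums
\begin{equation}
\label{type II}
L \sum_{v_1 v_2 \leq X} \gamma_1(v_1) \gamma_2(v_2) g(v_1 v_2).
\end{equation}
Here $\gamma_i$ is bounded by $1$ and supported on $(V_i, 2V_i]$, where $V_1, V_2 \geq Q^3$ are powers of $2$ with $V_1 V_2 \leq X$. By symmetry we may assume $V_1 \leq V_2$. If $V_1 V_2 < X/Q$, then (\ref{type II}) has mass $O(XL/Q)$ and we set it aside.

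Otherwise $V_2 \geq (X/Q)^{1/2} \geq Q^2 N$. Thus $V_1/Q^3$ and $V_2/(Q^2N)$ are powers of $2$, and their product is at least $m$. So we can factorize $m = m_1 m_2$ with $m_1 \leq V_1/Q^3$ and $m_2 \leq V_2/(Q^2 N)$. Let $h_1 = q m_1 s$ and $h_2 = q m_2 t$, so that $0 < h_i \leq \ell V_i/Q \leq V_i/2$. We replace $v_i$ by $v_i + h_i$ in (\ref{type II}), which does not change its value, and average over $s$ and $t$. Only $v_i \in (V_i/2, 2V_i]$ contribute, and for these
$$
\xi(s,t) = (v_1 + q m_1 s)(v_2 + q m_2 t)
$$
is admissible with $u = 1$, and $\xi(s,t) = v_1 v_2 + O(X/Q)$. The number of such pairs with $v_1 v_2 = X + O(X/Q)$ is $O(V_1 + X/Q) = O(X/Q)$. Therefore we may replace the condition $\xi(s,t) \leq X$ by $v_1 v_2 \leq X$, at the cost of an expression of mass $O(XL/Q)$. We are left with $O(X)$ terms
$$
L \, \E \, \gamma_1(v_1 + q m_1 s) \gamma_2(v_2 + q m_2 t) g(\xi(s,t)),
$$
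each of the required shape. Summing over $V_1$ and $V_2$ gives (\ref{mass}).
\end{proof}

\section{Initial set-up to prove Theorem \ref{main thm}}
\label{sec set up}
From now on we assume (\ref{rank}). We write vectors in $\mathbb{R}^R$ as $\balpha = (\balpha_d, \ldots, \balpha_1)$ with $\balpha_{\ell} \in \mathbb{R}^{r_{\ell}}$, and define
$$
T(\balpha) = \sum_{\mathbf{x} \in [1,X]^n} \Lambda(\mathbf{x}) e(\balpha \cdot \mathbf{f}(\mathbf{x})).
$$
For $P \geq 1$ and $1 \leq \ell \leq d$, let $\mathfrak{M}_{\ell}(P)$ be the set of $\balpha$ for which there are an integer $1 \leq q \leq P$ and vectors $\mathbf{a}_k \in \mathbb{Z}^{r_k}$ with
$$
| \balpha_k - \mathbf{a}_k / q | \leq P X^{-k} \quad (\ell \leq k \leq d).
$$
We let $\mathfrak{M}_{d+1}(P) = \mathbb{R}^R$. These sets are periodic, and we regard them as subsets of $(\mathbb{R}/\mathbb{Z})^R$ when we integrate. The \emph{major arcs} are $\mathfrak{M}(P) = \mathfrak{M}_1(P)$, and their complement $\mathfrak{m}(P)$ forms the \emph{minor arcs}. We have
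\begin{equation}
\label{measure}
\operatorname{meas} \mathfrak{M}(P) \ll P^{2R+1} X^{-D},
\end{equation}
and by orthogonality
\begin{equation}
\label{orthogonality}
\mathcal{M}_{\mathbf{f}}(X) = \int_{\mathfrak{M}(P)} T(\balpha) \, d\balpha + \int_{\mathfrak{m}(P)} T(\balpha) \, d\balpha.
\end{equation}

Our main estimate is the first of the following propositions, from which we deduce the other two.

\begin{prop}
\label{prop pointwise}
If $1 \leq P \leq X^{1/2}$ and $\balpha \in \mathfrak{m}(P)$, then
$$
T(\balpha) \ll X^n L^{3n} P^{-2D-3}.
$$
\end{prop}

\begin{prop}
\label{prop minor}
For any $C > 0$ we have
$$
\int_{\mathfrak{m}(L^C)} |T(\balpha)| \, d\balpha \ll X^{n-D} L^{3n-2C}.
$$
\end{prop}

\begin{prop}
\label{prop major}
There is a constant $\mathcal{C}(\mathbf{f})$ such that for any $C>0$ we have
$$
\int_{\mathfrak{M}(L^C)} T(\balpha) \, d\balpha = \mathcal{C}(\mathbf{f}) X^{n-D} + O(X^{n-D} L^{-C}).
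$$
\end{prop}

Propositions \ref{prop pointwise} and \ref{prop minor} are established in Section \ref{sec minor}, and Proposition \ref{prop major} in Section \ref{sec major}.

\section{Hardy-Littlewood Circle Method: Minor Arcs}
\label{sec minor}
Let us set
$$
\kappa = 35 d^2 R, \qquad A = (2D+3) \kappa^d.
$$
Since $2D + 3 \leq 5dR$, the hypothesis (\ref{rank}) gives $\mathcal{B}_{\ell}(\mathbf{F}_{\ell}) \geq 3 \cdot 5^d A + R$ for each $\ell$. We first estimate $T(\balpha)$ when $\ell$ is the highest degree in which $\balpha$ is badly approximated.

\begin{lem}
\label{lem one degree}
Let $Q$ be a power of $2$, sufficiently large in terms of $d$ and $\mathbf{f}$, with $Q^{2\kappa} \leq X$. If $1 \leq \ell \leq d$ and $\balpha \in \mathfrak{M}_{\ell+1}(Q) \backslash \mathfrak{M}_{\ell}(Q^{\kappa})$, then
$$
T(\balpha) \ll X^n L^{3n} Q^{-A}.
$$
\end{lem}

\begin{proof}
There is no such $\balpha$ if $r_{\ell} = 0$, so $r_{\ell} \geq 1$. We use the notation of Section \ref{sec diff} with $\mathbf{G} = \mathbf{F}_{\ell}$ and $r = r_{\ell}$. By (\ref{def HN}) we have
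\begin{equation}
\label{sizes}
Q^{10} N^2 \leq Q^{2\kappa} \leq X, \qquad (2Q^{10} N)^{\ell} \leq Q^{\kappa}, \qquad Q^{2\ell} H \leq Q^{\kappa}.
\end{equation}
By hypothesis there is $q \leq Q$ such that
$$
\balpha_k = \mathbf{a}_k/q + \bbeta_k, \qquad \mathbf{a}_k \in \mathbb{Z}^{r_k}, \qquad |\bbeta_k| \leq Q X^{-k} \qquad (\ell < k \leq d),
$$
where we take $q = 1$ if $\ell = d$.

\emph{Step 1: Choice of the scale.} Let $J \geq 0$ be the largest integer with $2^J \leq X/(Q^{10}N)$, and put $\btheta_j = (q^2 2^j)^{\ell} \balpha_{\ell}$. We claim that one of $\btheta_0, \ldots, \btheta_J$ is not approximable. If the claim fails, then for $0 \leq j \leq J$ we can write
$$
\btheta_j = \mathbf{h}_j / n_j + \bdelta_j, \qquad \mathbf{h}_j \in \mathbb{Z}^r, \qquad 1 \leq n_j \leq H, \qquad |\bdelta_j| \leq \frac{1}{n_j H^2}.
$$
For $j < J$ we have $\btheta_{j+1} = 2^{\ell} \btheta_j$, and so
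$$
\Big| \frac{2^{\ell} \mathbf{h}_j}{n_j} - \frac{\mathbf{h}_{j+1}}{n_{j+1}} \Big| = | \bdelta_{j+1} - 2^{\ell} \bdelta_j | \leq \frac{2^{\ell}+1}{H n_j n_{j+1}} < \frac{1}{n_j n_{j+1}}.
$$
The left hand side must then vanish, whence $\bdelta_{j+1} = 2^{\ell} \bdelta_j$. It follows from (\ref{sizes}) that
$$
\Big| \balpha_{\ell} - \frac{\mathbf{h}_0}{q^{2\ell} n_0} \Big| \leq |\bdelta_0| \leq 2^{-J\ell} \leq Q^{\kappa} X^{-\ell}.
$$
The denominator $q^{2\ell} n_0$ is a multiple of $q$ and is at most $Q^{\kappa}$. Thus $\balpha \in \mathfrak{M}_{\ell}(Q^{\kappa})$, which is a contradiction. We may therefore fix $m = 2^j$ satisfying (\ref{ranges}) such that $\btheta = (q^2 m)^{\ell} \balpha_{\ell}$ is not approximable.

\emph{Step 2: Decomposition.} We apply Lemma \ref{lem decomp} to each variable $x_i$ in turn, with the pair $(s_i, t_i)$ from (\ref{def st}). This gives
$$
T(\balpha) = \sum_{\omega_1, \ldots, \omega_n} c_{\omega_1} \cdots c_{\omega_n} \, \E \, \rho_1(\mathbf{s}) \rho_2(\mathbf{t}) \, e(\balpha \cdot \mathbf{f}(\bxi)),
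$$
where $\bxi = (\xi_{\omega_1}(s_1,t_1), \ldots, \xi_{\omega_n}(s_n,t_n))$, and the functions $\rho_1, \rho_2$ depend on the $\omega_i$ and are bounded by $1$. By (\ref{mass}), the terms in which more than $A$ of the $\xi_{\omega_i}$ are degenerate contribute $O(X^n L^{3n} Q^{-A})$. By (\ref{mass}) again, it suffices to prove for each remaining term that
\begin{equation}
\label{goal}
\E \, \rho_1(\mathbf{s}) \rho_2(\mathbf{t}) \, e(\balpha \cdot \mathbf{f}(\bxi)) \ll Q^{-A}.
\end{equation}
For such a term, the quadratic part of $\bxi$ is $q^2 m \, \mathbf{u} \circ \mathbf{s} \circ \mathbf{t}$, where $\mathbf{u}$ is as in Lemma \ref{lem Weyl}. Hence
$$
\Theta(\mathbf{s}, \mathbf{t}) := \sum_{k \leq \ell} \balpha_k \cdot \mathbf{f}_k(\bxi) = \btheta \cdot \mathbf{F}_{\ell}(\mathbf{u} \circ \mathbf{s} \circ \mathbf{t}) + (\text{terms of degree less than } 2\ell).
$$

\emph{Step 3: The higher degrees.} Let $\mathbf{b}$ be the constant term of $\bxi$. Since $\bxi \equiv \mathbf{b} \pmod q$, the function $e(\balpha \cdot \mathbf{f}(\bxi))$ is a constant of modulus $1$ times $e(\psi) e(\Theta)$, where
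$$
\psi = \sum_{k > \ell} \bbeta_k \cdot ( \mathbf{f}_k(\bxi) - \mathbf{f}_k(\mathbf{b}) ).
$$
We regard $\bxi$ and $\psi$ as polynomials in the quantities $s_i/(\ell Q)$ and $t_i/(\ell N)$, all of which lie in $[0,1]$. By (\ref{admissible}) and (\ref{last coeff}), we have $|\mathbf{b}| \ll X$ and the coefficients of $\bxi - \mathbf{b}$ are $O(X/Q)$. So the coefficients of $\mathbf{f}_k(\bxi) - \mathbf{f}_k(\mathbf{b})$ are $O(X^k/Q)$, and the absolute values of the coefficients of $\psi$ have sum $\sigma \ll 1$. Consequently $e(\psi)$ is a power series in the same quantities, and the absolute values of its coefficients have sum at most $\exp(2\pi\sigma) \ll 1$.

Each monomial of this series is a function of $\mathbf{s}$ times a function of $\mathbf{t}$, both bounded by $1$, and can be absorbed into $\rho_1$ and $\rho_2$. Applying Lemma \ref{lem Weyl} term by term, we obtain (\ref{goal}).
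\end{proof}

\begin{proof}[Proof of Proposition \ref{prop pointwise}]
Since $|T(\balpha)| \leq X^n L^n$, we may assume that $P$ is large. Let $Q$ be the largest power of $2$ with $Q^{\kappa^d} \leq P$, and put $Q_{\ell} = Q^{\kappa^{d-\ell}}$ for $0 \leq \ell \leq d$. The statement $\balpha \in \mathfrak{M}_{\ell+1}(Q_{\ell})$ is true for $\ell = d$ and false for $\ell = 0$. As $Q_{\ell-1} = Q_{\ell}^{\kappa}$, there is some $1 \leq \ell \leq d$ with $\balpha \in \mathfrak{M}_{\ell+1}(Q_{\ell}) \backslash \mathfrak{M}_{\ell}(Q_{\ell}^{\kappa})$. We have $Q_{\ell}^{2\kappa} \leq P^2 \leq X$, so Lemma \ref{lem one degree} applies. The result follows because $Q_{\ell}^{-A} \leq Q^{-A} \ll P^{-2D-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop minor}]
We cover $\mathfrak{m}(L^C)$ by $\mathfrak{m}(X^{1/2})$ and the sets $\mathfrak{M}(2P) \backslash \mathfrak{M}(P)$ with $P = 2^j L^C \leq X^{1/2}$, $j \geq 0$. By Proposition \ref{prop pointwise}, the first set contributes $O(X^{n-D-1})$. By the same proposition, (\ref{measure}), and the inequality $R \leq D$, each of the others contributes $O(X^{n-D} L^{3n} P^{-2})$. We now sum over $j$.
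\end{proof}

\section{Hardy-Littlewood Circle Method: Major Arcs}
\label{sec major}
Let $\mathbb{U}_q = (\mathbb{Z}/q\mathbb{Z})^{\times}$, a group of order $\phi(q)$. The Siegel--Walfisz theorem \cite[Chapter 22]{D} states that for fixed $C, C' > 0$ we have
\begin{equation}
\label{SW}
\sum_{\substack{1 \leq x \leq y \\ x \equiv k \ (\mathrm{mod}\ q)}} \Lambda(x) = \mathbf{1}_{k \in \mathbb{U}_q} \frac{y}{\phi(q)} + O(X L^{-C'}),
\end{equation}
uniformly in $0 \leq y \leq X$, $q \leq L^C$, and $k$. For $\mathbf{a} \in \mathbb{Z}^R$ and $\btau \in \mathbb{R}^R$ we define
$$
\mathcal{S}_{\mathbf{a},q} = \frac{1}{\phi(q)^n} \sum_{\mathbf{k} \in \mathbb{U}_q^n} e(\mathbf{a} \cdot \mathbf{f}(\mathbf{k})/q), \qquad
\mathcal{I}(\btau) = \int_{[0,1]^n} e(\btau \cdot \mathbf{F}(\mathbf{v})) \, d\mathbf{v}.
$$

\begin{lem}
\label{lem major}
Fix $C, c > 0$. If $q \leq L^C$, $|\btau| \leq L^C$, and
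\begin{equation}
\label{alpha}
\balpha_{\ell} = \mathbf{a}_{\ell}/q + X^{-\ell} \btau_{\ell} \quad (1 \leq \ell \leq d),
\end{equation}
then $X^{-n} T(\balpha) = \mathcal{S}_{\mathbf{a},q} \, \mathcal{I}(\btau) + O(L^{-c})$.
\end{lem}

\begin{proof}
Let $M = \lceil L^{C+c} \rceil$, and divide $(0,1]^n$ into $M^n$ half-open cubes $\mathfrak{B}$ of side $1/M$. Suppose $\mathbf{x} \in X\mathfrak{B}$ and $\mathbf{x} \equiv \mathbf{k} \pmod q$. Then $X^{-\ell} \mathbf{f}_{\ell}(\mathbf{x}) = \mathbf{F}_{\ell}(\mathbf{v}) + O(1/M)$ for all $\mathbf{v} \in \mathfrak{B}$, and so
$$
e(\balpha \cdot \mathbf{f}(\mathbf{x})) = e(\mathbf{a} \cdot \mathbf{f}(\mathbf{k})/q) \, M^n \int_{\mathfrak{B}} e(\btau \cdot \mathbf{F}(\mathbf{v})) \, d\mathbf{v} + O(L^{-c}).
$$
By (\ref{SW}), the sum of $\Lambda(\mathbf{x})$ over these $\mathbf{x}$ is
$$
\mathbf{1}_{\mathbf{k} \in \mathbb{U}_q^n} \Big( \frac{X}{M \phi(q)} \Big)^n + O(X^n L^{-C'}).
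$$
We sum over the $(qM)^n = L^{O(1)}$ pairs $(\mathbf{k}, \mathfrak{B})$ and take $C'$ large.
\end{proof}

\subsection{Singular series and singular integral}
The product $\mathcal{S}_{\mathbf{a},q} \, \mathcal{I}(\btau)$ does not depend on $X$. We can thus bound it by comparing Lemma \ref{lem major} with Proposition \ref{prop pointwise} at a value of $X$ of our choice.

\begin{lem}
\label{lem local}
If $\gcd(\mathbf{a}, q) = 1$, then $\mathcal{S}_{\mathbf{a},q} \, \mathcal{I}(\btau) \ll \max(q, |\btau|)^{-2R-2}$.
\end{lem}

\begin{proof}
We may assume that $P = \max(q, |\btau|)$ is large. Choose $X$ so that $L^{3n} = P$, and define $\balpha$ by (\ref{alpha}). Suppose $\balpha \in \mathfrak{M}(P/2)$, with approximation $\mathbf{a}'/q'$. Then $|\mathbf{a}/q - \mathbf{a}'/q'| \leq 2P/X < 1/(qq')$, so $\mathbf{a}/q = \mathbf{a}'/q'$. This gives both $q \leq q' \leq P/2$ and $|\btau| \leq P/2$, contrary to the definition of $P$. Hence $\balpha \in \mathfrak{m}(P/2)$, and Proposition \ref{prop pointwise} yields
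$$
X^{-n} T(\balpha) \ll L^{3n} P^{-2D-3} \leq P^{-2R-2}.
$$
We now apply Lemma \ref{lem major} with $C = 3n$ and $c = 3n(2R+2)$.
\end{proof}

Let $B(q)$ be the sum of $\mathcal{S}_{\mathbf{a},q}$ over $\mathbf{a} \in (\mathbb{Z}/q\mathbb{Z})^R$ with $\gcd(\mathbf{a},q) = 1$. We define the \emph{singular series}, the \emph{singular integral}, and their product by
\begin{equation}
\label{def C}
\mathfrak{S} = \sum_{q=1}^{\infty} B(q), \qquad \mathfrak{J} = \int_{\mathbb{R}^R} \mathcal{I}(\btau) \, d\btau, \qquad \mathcal{C}(\mathbf{f}) = \mathfrak{S} \mathfrak{J}.
\end{equation}
The cases $\btau = \mathbf{0}$ and $q = 1$ of Lemma \ref{lem local} show that $\mathfrak{S}$ and $\mathfrak{J}$ converge absolutely.

\begin{proof}[Proof of Proposition \ref{prop major}]
For large $X$, the set $\mathfrak{M}(L^C)$ is the disjoint union, over $q \leq L^C$ and $\mathbf{a} \in (\mathbb{Z}/q\mathbb{Z})^R$ with $\gcd(\mathbf{a},q) = 1$, of the boxes given by (\ref{alpha}) with $|\btau| \leq L^C$. From (\ref{measure}) and Lemma \ref{lem major} with $c = (2R+2)C$ we obtain
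$$
X^{D-n} \int_{\mathfrak{M}(L^C)} T(\balpha) \, d\balpha = \sum_{q \leq L^C} B(q) \int_{|\btau| \leq L^C} \mathcal{I}(\btau) \, d\btau + O(L^{-C}).
$$
By Lemma \ref{lem local}, the range $P < \max(q, |\btau|) \leq 2P$ contributes $O(P^{2R+1} P^{-2R-2}) = O(1/P)$ to $\mathfrak{S}\mathfrak{J}$. On summing over $P = 2^j L^C$, we see that the right hand side is $\mathfrak{S}\mathfrak{J} + O(L^{-C})$.
\end{proof}

\section{Conclusions and further remarks}
\label{sec concln}
Given $c > 0$, we take $C = c + 3n$ and $P = L^C$ in (\ref{orthogonality}). Propositions \ref{prop minor} and \ref{prop major} then give (\ref{asymptotic}), and the proof of Theorem \ref{main thm} is complete.

We close with the two supplements mentioned in the introduction, for which the arguments are standard.

\begin{thm}
Assume (\ref{rank}).

$(i)$ The formula (\ref{asymptotic}) remains valid, for every $c>0$ and with the same $\mathcal{C}(\mathbf{f})$, when the sum defining $\mathcal{M}_{\mathbf{f}}(X)$ is restricted to $\mathbf{x}$ with prime coordinates.

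$(ii)$ If $\mathbf{f} = \mathbf{0}$ has a non-singular solution in $(\mathbb{Z}_p^{\times})^n$ for every prime $p$, and $\mathbf{F} = \mathbf{0}$ has a non-singular solution in $(0,1)^n$, then $\mathcal{C}(\mathbf{f}) > 0$.
\end{thm}

\begin{proof}
Besides the bound $0 \leq \Lambda(x) \leq L$, the only properties of $\Lambda$ we used are Lemma \ref{lem decomp} and (\ref{SW}). The higher prime powers up to $X$ have total weight $O(X^{1/2} L)$, and $Q \leq X^{1/2}$ in Lemma \ref{lem decomp}. So both properties survive their removal, which proves $(i)$.

For $(ii)$, the function $B$ is multiplicative by the Chinese remainder theorem. Hence $\mathfrak{S}$ is the absolutely convergent product of the factors $\sigma_p = \sum_{j \geq 0} B(p^j)$. Let $\nu_k(p)$ be the number of $\mathbf{x} \in \mathbb{U}_{p^k}^n$ with $\mathbf{f}(\mathbf{x}) \equiv \mathbf{0} \pmod{p^k}$. Since $\mathcal{S}_{\mathbf{a},q}$ depends only on $\mathbf{a}/q$, we have
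$$
\sum_{j=0}^k B(p^j) = \sum_{\mathbf{a} \in (\mathbb{Z}/p^k\mathbb{Z})^R} \mathcal{S}_{\mathbf{a}, p^k} = \frac{p^{kR} \nu_k(p)}{\phi(p^k)^n}.
$$
By Hensel's lemma, a non-singular solution gives $\nu_k(p) \gg_p p^{k(n-R)}$. Thus every $\sigma_p$ is positive, and so is $\mathfrak{S}$.

Finally, dominated convergence and the Fourier transform of the Gaussian give
\begin{align*}
\mathfrak{J} &= \lim_{\varepsilon \to 0^+} \int_{\mathbb{R}^R} \mathcal{I}(\btau) \exp(-\pi \varepsilon^2 \, \btau \cdot \btau) \, d\btau \\
&= \lim_{\varepsilon \to 0^+} \varepsilon^{-R} \int_{[0,1]^n} \exp( -\pi \varepsilon^{-2} \, \mathbf{F}(\mathbf{v}) \cdot \mathbf{F}(\mathbf{v}) ) \, d\mathbf{v}.
\end{align*}
Near a non-singular zero in $(0,1)^n$, the $R$ components of $\mathbf{F}$ are part of a system of local coordinates. The set of $\mathbf{v} \in [0,1]^n$ with $|\mathbf{F}(\mathbf{v})| \leq \varepsilon$ therefore has measure $\gg \varepsilon^R$ for small $\varepsilon$, and $\mathfrak{J} > 0$.
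\end{proof}

\end{document}
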